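\documentclass[10pt,a4paper,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\let\e=\varepsilon

\newtheorem*{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}

\begin{document}

\title{Two closed geodesics in Lorentzian surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Suhr's theorem that a closed Lorentzian surface has two closed geodesics, one of them timelike or spacelike. The two geodesics we find have different causal characters. The optimality of the bound is checked by a direct computation.
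\end{abstract}
\maketitle

\section{Introduction}

In a closed Riemannian manifold, every nontrivial free homotopy class contains a shortest loop, and this loop is a closed geodesic. In a closed Lorentzian manifold one looks for a longest causal loop instead. There may be none, because a maximizing sequence can have unbounded length with respect to an auxiliary Riemannian metric. In fact there are closed Lorentzian manifolds with no closed geodesic at all (\cite{abz}; see \cite{ac} for recent developments).

Lightlike geodesics cause a second difficulty. A nonconstant geodesic is \emph{closed} if its velocity is periodic. A lightlike geodesic can run around a circle and come back with its velocity rescaled, in which case it is only called \emph{periodic}. Galloway (\cite{ga2}) found a closed timelike or a periodic lightlike geodesic in every closed Lorentzian surface. The problem for closed geodesics was solved by Suhr.

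\begin{theo}[\cite{suhr}]
A closed Lorentzian surface has at least two closed geodesics, and at least one of them is timelike or spacelike. Neither number can be increased.
\end{theo}

Our proof rests on one criterion (proposition \ref{Pmax}), which needs no hypothesis on the causal structure. On a time oriented torus, \emph{the homotopy class of a timelike loop contains a closed timelike geodesic if it is a real linear combination of classes of nontimelike loops}. Applying this to $g$ and to $-g$ leads to closed geodesics of two different causal characters. These stay distinct in every quotient, so the Klein bottle needs no separate argument.

Section \ref{S2} compares the proof with earlier work and contains the example for optimality. Section \ref{S3} lists the textbook facts we use and derives two estimates for causal curves. Section \ref{S4} proves the existence statement.

\subsection*{Notation}
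Surfaces are connected, metrics are smooth, and $v$ is timelike if $g(v,v)<0$. Closed geodesics are counted by their images. We write $L^g(\gamma)=\int\sqrt{-g(\dot\gamma,\dot\gamma)}$ for the Lorentzian length of a causal curve, and $|\cdot|$ for the Euclidean norm. The free homotopy class of a loop $\gamma$ in $\R^2/\Z^2$ is regarded as a vector $[\gamma]\in\Z^2$.

\section{Historical remarks}\label{S2}

Tipler (\cite{tip}) and Galloway (\cite{ga1}) obtained closed timelike geodesics by maximizing length, and the last step in the proof of proposition \ref{Pmax} is their method. In \cite{ga2}, Galloway uses the fact that $-g$ is again Lorentzian to find a simple spacelike loop. Either this loop lifts to a Cauchy hypersurface in a covering, or its Cauchy horizon yields a periodic lightlike geodesic. Lemma \ref{Lorbit} is an elementary relative of this alternative.

The only earlier proof of the theorem known to us is the one in \cite{suhr}. It separates surfaces into classes A and B according to whether the rotation classes of the two lightlike foliations differ or agree. Class A is treated through global hyperbolicity of the universal cover, building on work of Schelling reported there. In class B the surface is cut into annuli along closed lightlike curves. Loops in an annulus are controlled by means of a wider metric on a larger annulus and a limit measure, and then the theorem of \cite{ga1} on stable $t$-homotopy classes is applied. If there is only one annulus, a normal form of the metric along its boundary gives the second geodesic.

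We keep three ideas from \cite{suhr}: nontimelike loops are barriers for causal curves, Poincar\'e--Bendixson theory restricts causal curves in the plane, and a periodic lightlike geodesic that is not closed can be deformed into a timelike or spacelike loop. The last idea is due to Hawking and Ellis (\cite[Proposition 6.4.4]{he}). The simplification comes from writing the barrier estimate as a bound on a function that is \emph{linear} in the class of the barrier. One compactness argument then covers both of Suhr's classes. Rotation classes, global hyperbolicity, wider metrics, limit measures and the normal form are no longer needed. We do not treat the finer counts in \cite{suhr} for special classes of metrics.

Suhr deduces optimality from an example in \cite{ga2}. In the following variant we have changed the coefficient of $dx^2$, which makes the closed geodesics easy to list.

\begin{exmp}\label{Ex}
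The Lorentzian metric
$$g=(dx+\sin x\,dy)^2-dy^2$$
on $\R^2$ is invariant under the group $\Gamma$ generated by $(x,y)\mapsto(x,y+1)$ and $(x,y)\mapsto(x+\pi,-y)$. We claim that the Klein bottle $\R^2/\Gamma$ has exactly two closed geodesics, one timelike and one lightlike.

With $u:=\dot x+\dot y\sin x$, the Euler--Lagrange equations are
$$\dot u=u\dot y\cos x,\qquad u\sin x-\dot y=k,$$
where $k$ is a constant. They imply
$$\dot x=u\cos^2x+k\sin x,\qquad \tfrac{d}{ds}(u\cos x)=-ku.$$
Consider a lift of a closed geodesic. The square of any element of $\Gamma$ is a translation by a vector in $2\pi\Z\times\Z$, so $u$, $\sin x$ and $\cos x$ are periodic along the lift, with a common period. Since $u$ solves a homogeneous linear equation, it vanishes everywhere or nowhere. In both cases we use that a monotone periodic function is constant.

If $u\equiv0$, then $k\neq0$ and $\frac{d}{ds}\cos x=-k\sin^2x$. Hence $\sin x\equiv0$. If $u$ has no zero, then $u\cos x$ is monotone, hence constant, and $k=0$. Now $\frac{d}{ds}\sin x=(u\cos x)\cos^2x$ does not change sign, so it vanishes, and $\cos x\equiv0$.

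Conversely, $s\mapsto(x_0,s)$ solves the equations whenever $\sin x_0\cos x_0=0$, and $g(\partial_y,\partial_y)=-\cos^2x_0$. The lines with $\sin x_0=0$ project to a single closed timelike geodesic. Those with $\cos x_0=0$ project to a single closed lightlike geodesic.
\end{exmp}

\section{Generalities about causal curves}\label{S3}

\subsection{The lightlike vector fields}\label{S31}
Let $(M,g)$ be a closed Lorentzian surface. The lightlike half-lines in $TM$ form a fourfold covering of $M$. A component of this covering carries a lightlike vector field $X^+$ spanning the tautological half-line. It also carries a unique lightlike field $X^-$ with $g(X^+,X^-)=-1$. Being closed and parallelizable, it is a torus. Closed geodesics project to closed geodesics of the same causal character. So from now on we assume that $M=\R^2/\Z^2$ and that $X^\pm$ are given. We use the same symbols for the lifts to $\R^2$.

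Curves are piecewise smooth with nonzero one-sided velocities, which we write as $aX^++bX^-$. A curve is
\begin{itemize}
\item \emph{causal} if $a,b\ge0$ throughout, and \emph{timelike} if $a,b>0$ throughout;
\item \emph{nontimelike} if $a\ge0\ge b$ throughout, and \emph{spacelike} if $a>0>b$ throughout.
\end{itemize}
Thus each term includes a direction of travel. Replacing $(g,X^+,X^-)$ by $(-g,X^+,-X^-)$ exchanges the two items. The orbits of $X^+$ are both causal and nontimelike.

Apart from elementary surface topology, we use three classical facts.
\begin{enumerate}
\item[(F1)] (Poincar\'e--Bendixson; \cite[Chapter 11]{hs}, \cite{hr}.) Let $Y$ be a smooth vector field without zeros on an open set $U\subset\R^2$. If a half-orbit stays in a compact subset of $U$, then $Y$ has a closed orbit. If $U=\R^2$, then every orbit is a properly embedded line.
\item[(F2)] (\cite[Section 4.5]{he}.) Every point has a convex neighborhood $U$, in which any two points $p,q$ are joined by a unique geodesic, depending smoothly on $p,q$. If a causal curve in $U$ runs from $p$ to $q$, then this geodesic is causal. It has strictly larger $L^g$ than the curve, unless the two agree up to parameterization.
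\item[(F3)] (\cite[Proposition 6.4.2]{he}.) A closed time oriented Lorentzian manifold contains a timelike loop. Hence $M$ contains both timelike and spacelike loops.
\end{enumerate}

\subsection{Causal curves in the universal cover}

\begin{lemma}\label{Lside}
Let $c$ be a properly embedded nontimelike line in $\R^2$. One of the two components of $\R^2\setminus c$, called the future side, cannot be left by a causal curve. If $c$ is spacelike, a causal curve meets $c$ for at most one parameter value.
\end{lemma}

\begin{proof}
Orient $\R^2$ by $(X^+,X^-)$, and let the future side be the component to the left of $c$. Near a point of $c$, local first integrals of $X^+$ and $X^-$ give coordinates $(x,t)$ in which $X^\pm$ is a positive multiple of $\partial_t\pm\partial_x$. Causal curves satisfy $\dot t\ge|\dot x|$, and $c$ satisfies $\dot x\ge|\dot t|$. So locally $c$ is the graph $t=f(x)$ of a $1$-Lipschitz function, and the future side is $\{t-f(x)>0\}$. The function $t-f(x)$ is nondecreasing along causal curves, so they cannot reach $c$ from the future side.

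If $c$ is spacelike, the local Lipschitz constant of $f$ is less than $1$, and $t-f(x)$ is strictly increasing. A causal curve that meets $c$ then enters the future side at once and stays there.
\end{proof}

The next lemma is a quantitative form of the well-known causality of Lorentzian planes (compare \cite[Chapter 3]{bee}).

\begin{lemma}\label{Llength}
Causal curves in $\R^2$ are injective. In particular, no causal loop in $M$ is contractible. For each compact $K\subset\R^2$ there is a constant $C_K$ such that every causal curve $\gamma$ in $\R^2$ satisfies
$$\int_{\gamma^{-1}(K)}|\dot\gamma|\le C_K.$$
\end{lemma}

\begin{proof}
By (F1), the orbits of $Y:=X^+-X^-$ are properly embedded spacelike lines. By lemma \ref{Lside}, $\gamma$ meets each of them at most once. In particular $\gamma$ is injective.

Cover $K$ by finitely many small open flow boxes $B$ of $Y$. Each has a bounded transverse coordinate $\tau$ whose level sets are orbit segments. Since $\ker d\tau$ is spacelike, we can multiply $\tau$ by a constant so that $d\tau(X^\pm)\ge|X^\pm|$ on $B$. Then $|\dot\gamma|\le(\tau\circ\gamma)'$ on $\gamma^{-1}(B)$. As $\tau\circ\gamma$ is injective on this set, $\int_{\gamma^{-1}(B)}|\dot\gamma|$ is at most the length of the interval $\tau(B)$. Now sum over the boxes.
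\end{proof}

\begin{lemma}\label{Lbarrier}
Let $\sigma$ be the class of a nontimelike loop. There is a constant $C$ such that
$$|\det(\sigma,q-p)|\le|\det(\sigma,r-p)|+C$$
whenever a causal curve in $\R^2$ runs from $p$ through $q$ to $r$.
\end{lemma}

\begin{proof}
Let $c\colon\R\to\R^2$ be a lift of the loop. By lemma \ref{Llength} for $-g$, the curve $c$ is injective and $\sigma\ne0$. Since $c$ is invariant under translation by $\sigma$, it is a properly embedded line. For $h:=\pm\det(\sigma,\cdot)$ and some $R$, it lies in the strip $\{|h|\le R\}$ and separates $\{h>R\}$ from $\{h<-R\}$. Choose the sign of $h$ so that $\{h>R\}$ is on the future side, and write $h(\Z^2)=d\Z$ with $d>0$.

After translating the causal curve by a vector in $\Z^2$, we have $R<h(p)\le R+d$. Lemma \ref{Lside} gives $h(q)\ge-R$. Hence $h(q-p)\ge-C$ with $C:=2R+d$. In the same way $h(r-q)\ge-C$. Together these give $-C\le h(q-p)\le h(r-p)+C$.
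\end{proof}

\section{Closed geodesics of two causal characters}\label{S4}

The theorem of the introduction follows from example \ref{Ex} and the next statement.

\begin{theorem}\label{Tmain}
Among the closed geodesics of a closed Lorentzian surface, at least two of the three characters timelike, spacelike and lightlike occur.
\end{theorem}

By section \ref{S31}, it suffices to prove this for the torus $M$ with the fields $X^\pm$.

\begin{definition}
Let $V(g)\subset\R^2$ be the real linear span of the classes of causal loops in $(M,g)$. Thus $V(-g)$ is spanned by the classes of nontimelike loops.
\end{definition}

\subsection{Closed timelike geodesics}

\begin{prop}\label{Pmax}
If the class $\alpha$ of a timelike loop lies in $V(-g)$, then $\alpha$ contains a closed timelike geodesic.
\end{prop}

\begin{proof}
Let $\mathcal C$ be the set of all causal loops in the class $\alpha$, and note that $\alpha\neq0$ by lemma \ref{Llength}. We first bound the Euclidean length on $\mathcal C$. Lift each loop in $\mathcal C$ to a curve $\gamma\colon\R\to\R^2$ with $\gamma(0)\in[0,1]^2$ and $\gamma(s+1)=\gamma(s)+\alpha$. For each class $\sigma$ of a nontimelike loop, lemma \ref{Lbarrier} bounds $\det(\sigma,\gamma(s))$ uniformly in $\gamma$ and $s\in[0,1]$. Since $\alpha$ is a linear combination of such classes, $\det(\alpha,\gamma(s))$ is uniformly bounded as well. This last function is $1$-periodic in $s$, so all the lifts lie in one strip parallel to $\alpha$. The strip is covered by the translates $K-n\alpha$, $n\in\Z$, of a compact set $K$. Lemma \ref{Llength} gives
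$$\int_0^1|\dot\gamma|\;\le\;\sum_{n\in\Z}\int_{[0,1]\cap\gamma^{-1}(K-n\alpha)}|\dot\gamma|\;=\;\sum_{n\in\Z}\int_{[n,n+1]\cap\gamma^{-1}(K)}|\dot\gamma|\;\le\;C_K.$$

Now take loops $\gamma_n\in\mathcal C$ with $L^g(\gamma_n)\to\sup_{\mathcal C}L^g$, parameterized on $\R/\Z$ with constant Euclidean speed. By the Arzel\`a--Ascoli theorem we may assume that they converge uniformly. Divide $\R/\Z$ into finitely many closed intervals, each of which the limit maps into a convex neighborhood. For large $n$, replace the corresponding arcs of $\gamma_n$ by the geodesics given by (F2). The new loops lie in $\mathcal C$ and are no shorter. Their segments converge smoothly to causal or constant geodesics. Discarding the constant ones, we obtain a loop in $\mathcal C$ that maximizes $L^g$.

By (F2), every sufficiently short arc of this loop is a geodesic up to parameterization, since otherwise it could be replaced by a longer arc. This includes arcs around the vertices, so the loop is a smooth geodesic up to parameterization. Its length is positive because $\mathcal C$ contains a timelike loop. Hence it is timelike, and its parameterization by $g$-arclength is a closed geodesic.
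\end{proof}

\subsection{Closed lightlike geodesics}

\begin{lemma}\label{Lorbit}
If $V(g)\neq\R^2$, then $X^+$ has a closed orbit in $M$.
\end{lemma}

\begin{proof}
By (F3) there is a timelike loop. It is locally injective, so it has a shortest nonconstant closed subarc, which is a simple timelike loop $\gamma$. By lemma \ref{Llength}, $\gamma$ is not contractible, so $M\setminus\gamma$ is an open annulus. The orbits of $X^+$ that meet $\gamma$ cross it, always in the same direction. This holds at corners too, by the proof of lemma \ref{Lside} for $-g$.

Follow an orbit of $X^+$ starting on $\gamma$. Suppose it returns to $\gamma$. Up to its first return, it crosses the annulus from one side to the other. Continuing along $\gamma$ to the starting point gives a causal loop whose intersection number with $\gamma$ is $\pm1$. This contradicts $V(g)\ne\R^2$.

So the orbit does not return. It cannot accumulate on $\gamma$ either, since an orbit passing close enough to $\gamma$ crosses it shortly before or after. Thus a half-orbit stays in a compact subset of the annulus. The annulus embeds in $\R^2$, and (F1) gives a closed orbit.
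\end{proof}

The last lemma is the variation of \cite[Proposition 6.4.4]{he}. We include its proof.

\begin{lemma}\label{Lnull}
A closed orbit $\ell$ of $X^+$ is the image of a closed geodesic or is freely homotopic to a spacelike loop.
\end{lemma}

\begin{proof}
Let $T$ be the period of $\ell$. Since $\nabla_s\dot\ell$ is orthogonal to the lightlike vector $\dot\ell$ and $\dim M=2$, we have $\nabla_s\dot\ell=\kappa\dot\ell$ for a $T$-periodic function $\kappa$. Put $\rho(s):=\exp\int_0^s\kappa$. The field $\dot\ell/\rho$ is parallel, so it is the velocity of a geodesic parameterization of $\ell$. If $\rho(T)=1$, this geodesic is closed.

If $\rho(T)\ne1$, the equation $f'-\kappa f=1$ has a $T$-periodic solution, because the map $f(0)\mapsto f(T)$ is affine with slope $\rho(T)$ and so has a fixed point. The field $W:=-fX^-$ along $\ell$ satisfies $g(W,\dot\ell)=f$. For the loops $\ell_\e:=\ell+\e W$ in $\R^2/\Z^2$ we get
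$$\frac12\,\frac{\partial}{\partial\e}\Big|_{\e=0}g(\dot\ell_\e,\dot\ell_\e)=g(\nabla_sW,\dot\ell)=f'-\kappa f=1.$$
Hence $\ell_\e$ is spacelike for small $\e>0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{Tmain}]
If there are both timelike and spacelike closed geodesics, we are done. Otherwise, replacing $g$ by $-g$ if necessary, we may assume that there is no closed spacelike geodesic. Proposition \ref{Pmax} for $-g$ then shows that
\begin{equation}\tag{$*$}
\text{no spacelike loop has its class in $V(g)$.}
\end{equation}
Spacelike loops exist by (F3), so $V(g)\ne\R^2$. By lemma \ref{Lorbit}, $X^+$ has a closed orbit $\ell$. This loop is causal, nontimelike and not contractible. Therefore
$$V(g)=\R[\ell]\subset V(-g).$$
Thus proposition \ref{Pmax} applies to any timelike loop, and with (F3) it yields a closed timelike geodesic. By $(*)$, the orbit $\ell$ is not freely homotopic to a spacelike loop. By lemma \ref{Lnull}, it is the image of a closed lightlike geodesic.
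\end{proof}

\begin{thebibliography}{ABZ23}

\bibitem[ABZ23]{abz}
S.~Allout, A.~Belkacem and A.~Zeghib, \emph{On closed geodesics in Lorentz manifolds}, arXiv:2307.16810.

\bibitem[AC26]{ac}
S.~Allout and S.~Chaib, \emph{Closed geodesics on compact semi-Riemannian manifolds}, arXiv:2610.23552.

\bibitem[BEE96]{bee}
J.~K. Beem, P.~E. Ehrlich and K.~L. Easley, \emph{Global Lorentzian geometry}, 2nd ed., Marcel Dekker, New York, 1996.

\bibitem[Gal84]{ga1}
G.~J. Galloway, \emph{Closed timelike geodesics}, Trans. Amer. Math. Soc. \textbf{285} (1984), 379--388.

\bibitem[Gal86]{ga2}
G.~J. Galloway, \emph{Compact Lorentzian manifolds without closed nonspacelike geodesics}, Proc. Amer. Math. Soc. \textbf{98} (1986), 119--123.

\bibitem[HE73]{he}
S.~W. Hawking and G.~F.~R. Ellis, \emph{The large scale structure of space-time}, Cambridge University Press, 1973.

\bibitem[HR57]{hr}
A.~Haefliger and G.~Reeb, \emph{Vari\'et\'es (non s\'epar\'ees) \`a une dimension et structures feuillet\'ees du plan}, Enseign. Math. (2) \textbf{3} (1957), 107--125.

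\bibitem[HS74]{hs}
M.~W. Hirsch and S.~Smale, \emph{Differential equations, dynamical systems, and linear algebra}, Academic Press, New York, 1974.

\bibitem[Suh13]{suhr}
S.~Suhr, \emph{Closed geodesics in Lorentzian surfaces}, Trans. Amer. Math. Soc. \textbf{365} (2013), 1469--1486; arXiv:1011.4878.

\bibitem[Tip79]{tip}
F.~J. Tipler, \emph{Existence of closed timelike geodesics in Lorentz spaces}, Proc. Amer. Math. Soc. \textbf{76} (1979), 145--147.

\end{thebibliography}

\end{document}
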